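# Asymptotic Divergence and the Value of Repeated Games between Finite Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Two classical theorems describe a zero-sum game that is repeated forever by a maximizing automaton with $n$ states and a minimizing automaton with $m\le n$ states, where $m\to\infty$.

(1) If $n$ is subexponential in $m$, then the value tends to the value of the one-shot game (Ben-Porath).

(2) If $n$ is a large enough exponential in $m$, then the maximizer does as well as if it saw each move in advance (Neyman).

Neyman conjectured in 1997 that, in the intermediate regime $(\ln n)/m\to\theta$, the value has a limit that is continuous in $\theta$, except possibly at one critical exponent. We prove this conjecture and show that there is no exceptional exponent.

The proof uses the Kullback-Leibler divergence to assign to each payoff $u$ a *divergence rate* $R(u)$. Our main theorem is the following dichotomy for large $m$.

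(1′) If $\theta<R(u)$, then a random $m$-state automaton holds any automaton with $e^{\theta m}$ states to payoff $u$, except with exponentially small probability.

(2′) If $\theta>R(u)$, then one deterministic automaton with $e^{\theta m}$ states earns $u-o(1)$ against every $m$-state automaton.

We also show that, even in matching pennies, the limit differs from the rate-distortion formula that holds when the smaller automaton ignores its opponent.

## 1 Introduction

A strategy in a repeated game has *complexity* at most $m$ if an automaton with $m$ states can carry it out. A basic question about bounded rationality is how much a player gains by being more complex than the opponent. Let $G$ be a finite zero-sum game in which player 1 chooses $i\in I$, player 2 chooses $j\in J$, and player 2 pays $g(i,j)$. Let $V(n,m)$ be the value of the infinitely repeated game, with long-run average payoff, when player 1 must use an automaton with at most $n$ states and player 2 one with at most $m$ states. Each player may choose the automaton at random.

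Ben-Porath [2] and Neyman [8], respectively, determined the two extremes as $m\to\infty$.

1. If $n\ge m$ and $(\ln n)/m\to0$, then $V(n,m)$ tends to the mixed value of $G$.
2. If $(\ln n)/m$ exceeds a suitable constant depending on $G$, then $V(n,m)$ tends to $v^*=\min_j\max_i g(i,j)$.

The whole transition therefore takes place where $(\ln n)/m\to\theta\in(0,\infty)$. Neyman [8] conjectured that the upper and lower limits of $V(n,m)$ in this regime agree and are continuous in $\theta$, apart from at most one critical value.

The closest earlier result is also due to Neyman [9]. It treats an *oblivious* player 2, whose transitions do not depend on the actions of player 1. The limit is then
$$\min_q\ \max\{E\,g(i,j)\ :\ j\sim q,\ \text{the mutual information of $i$ and $j$ is at most }\theta\}.\tag{1.1}$$
An oblivious automaton just plays an eventually periodic sequence. A general automaton can branch, send its opponent back, and hide states behind passwords. To our knowledge the conjecture has remained open for general automata. We prove it here for every finite game.

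Our main theorem parallels the strong dichotomy theorem of Huang, Lutz, Mayordomo, and Stull [5]. They measure the exponential winning rate of a finite-state gambler by an asymptotic Kullback-Leibler divergence. Their method is to write the logarithm of the gambler's capital on a block as a difference of two divergences, and then to wire a good block strategy into an automaton. We also measure an exponential rate by a divergence, here on interactive blocks, which we call *mazes*. The rate $R(u)$ is the divergence, per state, between a player who knows the maze and averages payoff $u$ in it and a player who does not know it. Our main theorem says the following for $u<v^*$ and large $m$.

1′. If $\theta<R(u)$, then a ring of independent random mazes holds any automaton with $e^{\theta m}$ states to payoff $u$, except with exponentially small probability.

2′. If $\theta>R(u)$ and $t<u$, then some automaton with at most $e^{\theta m}$ states earns at least $t$ against every automaton with $m$ states.

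Part 1′ is a gambling argument. The difficulty in 2′ is that a strategy for a large maze may need to remember its whole history, and player 1 has no room for this. We overcome it with a localization lemma, which cuts the opponent's automaton into disjoint mazes of bounded size. The same lemma shows that $R$ is strictly increasing where it is positive. It follows that $V(n,m)$ converges to a continuous inverse of $R$.

Our formula for the limit involves mazes of all sizes, and we do not obtain a closed form. We do show that the natural candidate (1.1) is false for general automata.

Information-theoretic methods have a substantial history in this subject. Neyman and Okada [10] used entropy to bound the power of automata in finitely repeated games. Peretz studied the corresponding transition for bounded recall [11] and the memory needed to learn the period of an input stream [12]. We also borrow several standard devices: random codebooks from rate-distortion theory [4], the halving algorithm [1, 7], Blackwell's approachability argument [3], and the cutting of a graph along thin distance layers [6]. Each is proved where it is used.

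## 2 Divergence and mazes

This section defines the divergence rate and converts it into strategies that need little working memory.

### 2.1 Automata and mazes

We assume that $|I|\ge2$ and, after an affine change of payoffs, that $0\le g\le1$ and $v^*>0$. Logarithms are natural. The letters $u$ and $v$ denote numbers in $[0,v^*)$.

An *automaton* for player 2 has a finite state set $Q$, a start state, an output function $o:Q\to J$, and a transition function $\delta:Q\times I\to Q$. Automata for player 1 are defined symmetrically. Two automata generate an eventually periodic play, and their *payoff* is its limiting average payoff.

**Definition.** A *network* is like an automaton for player 2, except that it has no start state and its transitions may lead to *exits*, at which play stops. Exits are not counted as states. A *maze* is a network with a start state and one exit. A *solution* of a maze is a walk from the start state to the exit.

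A step from $q$ with action $i$ has payoff $g(i,o(q))$. It is *greedy* if $i$ maximizes this payoff, which is then at least $v^*$. The *$v$-weight* $w_v(\pi)$ of a walk $\pi$ with $|\pi|$ steps is its total payoff minus $v|\pi|$.

**Definition.** A network is *$v$-safe* if $w_v(\pi)\le0$ for every closed walk $\pi$.

We write $\mathcal M_s(v)$ for the set of $v$-safe mazes whose states lie in $\{1,\dots,s\}$. It has $e^{O(s\ln s)}$ elements.

**Observation 2.1.** *In a $v$-safe network with at most $s$ states, every walk has $v$-weight at most $s$, and greedy play reaches an exit within $s$ steps.*

Indeed, erasing the cycles of a walk does not lower its weight, and a greedy cycle would have positive weight.

### 2.2 The divergence rate

A *strategy* of player 1 is a function $\tau:J^*\to I$. A *blind strategy* $\sigma$ is a finitely supported probability measure on strategies. For a solution $\pi$ of a maze $M$, let $\sigma_M(\pi)$ be the probability that a strategy drawn from $\sigma$ produces $\pi$ in $M$. These probabilities sum to at most 1. The *uniform strategy of horizon $N$* plays a uniformly random word in $I^N$, followed by a fixed action. It gives probability $|I|^{-|\pi|}$ to each solution with $|\pi|\le N$.

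For a probability measure $P$ on the solutions of $M$, the Kullback-Leibler divergence is
$$D(P\|\sigma_M)=\sum_\pi P(\pi)\ln\frac{P(\pi)}{\sigma_M(\pi)}.$$

**Definition.** Let $D_v(\sigma,M)=\min\{D(P\|\sigma_M): E_Pw_v\ge0\}\in[0,\infty]$. The *divergence rate* of $G$ at $v$ is
$$R(v)=\limsup_{s\to\infty}\ \frac1s\ \inf_\sigma\ \max_{M\in\mathcal M_s(v)}D_v(\sigma,M).$$

If $v<u$, then $\mathcal M_s(v)\subseteq\mathcal M_s(u)$ and $D_v\le D_u$. Hence $R$ is nondecreasing. Taking $\sigma$ uniform and $P$ concentrated on a greedy solution shows that $0\le R\le\ln|I|$.

For $\lambda\ge0$ put
$$Z_{v,\lambda}(\sigma,M)=\sum_\pi\sigma_M(\pi)e^{\lambda w_v(\pi)}.$$
This quantity is linear in $\sigma$.

**Lemma 2.2.** $D_v(\sigma,M)=\sup_{\lambda\ge0}\,\bigl(-\ln Z_{v,\lambda}(\sigma,M)\bigr)$.

*Proof.* Both sides are infinite if $\sigma_M=0$. Otherwise write $Z=Z_{v,\lambda}(\sigma,M)$ and $P_\lambda=\sigma_Me^{\lambda w_v}/Z$. For every $P$ on the finite support of $\sigma_M$,
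$$\lambda E_Pw_v-\ln Z=D(P\|\sigma_M)-D(P\|P_\lambda).\tag{2.1}$$
Thus $\min_P\,[D(P\|\sigma_M)-\lambda E_Pw_v]=-\ln Z$. The bracket is continuous and convex in $P$, which ranges over a compact simplex, and it is affine in $\lambda$. By the minimax theorem we may exchange $\sup_\lambda$ and $\min_P$, and the result is $D_v(\sigma,M)$. ∎

The left side of (2.1) is the expected log-capital of a gambler who bets $P_\lambda$ at odds $\sigma_M$. This is the identity used in [5], with solutions in place of blocks of symbols.

### 2.3 Plans

A *plan* of *duration* $T\ge1$ is a function $J^{<T}\to I$. It *solves* a maze if it reaches the exit at step $T$. A *code* assigns to each plan $p$ a *cost* $\ell(p)\in[0,\infty]$, subject to $\sum_pe^{-\ell(p)}\le1$.

We build codes from prefix-free descriptions measured in nats, so the costs of successive items add. For each $\varepsilon>0$, a positive integer $N$ can be described at cost $(1+\varepsilon)\ln N+O_\varepsilon(1)$. For every code,
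$$\#\{\text{sequences of at most $N$ plans with total cost at most $x$}\}\le(N+1)e^x.\tag{2.2}$$

**Definition.** A triple $(v,u,\theta)$ is *feasible* if there is a code $\ell$ with the following property. For all large $s$, every $M\in\mathcal M_s(v)$ has a random plan that always solves $M$, always has duration at most $s^{5/4}$, and satisfies $E\,\ell\le\theta s$ and $E\,w_u\ge0$.

**Lemma 2.3.**

1. *If $v<u$ and $\theta>R(u)$, then $(v,u,\theta)$ is feasible.*
2. *If $\theta>0$, then $(v,0,\theta)$ is feasible.*

*Proof.* For part 1, choose $\theta'>R(u)$ and $\varepsilon>0$ with $(1+\varepsilon)\theta'<\theta$. For large $s$, choose $\sigma$ with $D_u(\sigma,M)\le\theta's$ for all $M\in\mathcal M_s(v)$.

Call a solution *short* if it has at most $s^{5/4}$ steps, and *long* otherwise. The *type* of a short solution records how often each pair $(i,j)$ occurs. There are $s^{O(1)}$ types, and the type determines the number of steps and the weight. Let $p(M,\omega)$ be the $\sigma_M$-measure of the solutions of type $\omega$.

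Draw $\tau_1,\tau_2,\dots$ independently from $\sigma$. If $p(M,\omega)>0$, the probability that none of the first $\lceil s^2/p(M,\omega)\rceil$ strategies produces type $\omega$ in $M$ is at most $e^{-s^2}$. There are $e^{O(s\ln s)}$ pairs $(M,\omega)$, so we can fix a sequence for which this failure never occurs. By describing $s$, a duration, and an index in the sequence, we obtain a plan that solves $M$ with type $\omega$ and costs at most
$$(1+\varepsilon)\ln(1/p(M,\omega))+O(\ln s).$$
We also allow a greedy solution to be described action by action, at cost $O(s)$.

Let $P$ attain $D_u(\sigma,M)$, and draw $\pi$ from $P$. Use the plan for the type of $\pi$ if $\pi$ is short, and a greedy solution otherwise. By Observation 2.1,
$$w_u(\pi)\le s-(u-v)|\pi|.$$
For large $s$, long solutions thus have negative $u$-weight, so replacing them preserves $E\,w_u\ge0$. The same inequality gives $E_P|\pi|\le s/(u-v)$. Long solutions therefore have probability $O(s^{-1/4})$, and their replacements contribute $o(s)$ to the expected cost. Finally, the log-sum inequality [4] gives
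$$\sum_\omega P(\omega)\ln\frac1{p(M,\omega)}\le D(P\|\sigma_M)+O(\ln s).$$
The expected cost is at most $(1+\varepsilon)\theta's+o(s)\le\theta s$.

For part 2 we use the halving algorithm. Consider the mazes in $\mathcal M_s(v)$ that agree with the history and have not been exited. Play a best reply to their most common next output. Each wrong prediction at least halves this set, so there are $O(s\ln s)$ wrong predictions. Every other step has $v$-weight at least $v^*-v$. By Observation 2.1 the exit is reached in $O(s\ln s)$ steps. The resulting plan is determined by $s$ and its duration, so it costs $O(\ln s)$. The condition $w_0\ge0$ always holds. ∎

### 2.4 Localization

A *route* is a sequence of plans, executed in order from a given state. Two routes *merge* if they reach a common state and share all their later plans. Put $\beta=\ln(2|I|)$.

**Lemma 2.4 (localization).** *Let $(v,u,\theta)$ be feasible, where $u\ge v$ or $u=0$. Let $f\in\mathbb Z^+$ and $\varepsilon>0$. There are a constant $C$ and a code, in which one-step plans cost at most $\beta$, such that the following holds for all large $m$. Given a $v$-safe network with at most $m$ states, and at most $f$ of its states, there are routes from these states to exits such that*

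1. *the routes contain at most $Cm$ plans, each of duration at most $C$;*
2. *each route has $u$-weight at least $-\varepsilon m$;*
3. *the total cost is at most $(\theta+\varepsilon)m$, where plans shared by merged routes are counted once.*

*Proof.* The new code gives half of its mass to the one-step plans and half to the descriptions introduced below. We will choose a large integer $W$ and then a much larger integer $L_0$. Neither depends on $m$ or on the network.

**Levels.** Let $\kappa=v^*-v$ and $c=\lceil1/\kappa\rceil$. Let $H(q)$ be the greatest $v$-weight of a walk from $q$ to an exit, with $H=0$ at exits. By Observation 2.1, $\kappa\le H(q)\le m$ for each state $q$. Every step $q\to q'$ satisfies
$$w_v(q\to q')\le H(q)-H(q').\tag{2.3}$$
The *level* of $q$ is $\lfloor H(q)/\kappa\rfloor$. States have levels in $[1,cm]$. By (2.3), any step raises the level by at most $c$, and a greedy step lowers it by at least 1.

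Call a level $b$ *thin* if, for every integer $d\ge1$, at most $Wd$ states have levels in $(b-d,b]$. At most $m/W$ levels fail to be thin. To see this, take the highest such level, remove an interval that witnesses its failure, and repeat. The removed intervals are disjoint, and each contains more than $W$ states per level on average.

**Phases.** Place a token on each given state. The tokens trace the routes and are removed when they reach exits. At the start of a phase, let $b$ be the highest level of a token. This number will never increase from one phase to the next.

If $b$ is not thin, every token at level $b$ takes a greedy step, and the phase ends.

Suppose that $b$ is thin. Let $X$ consist of the token positions and the states with levels in $(b-c,b]$, so that $|X|\le Wc+f$. Consider the directed distances $d(x,y)$ for $x,y\in X$, together with the differences between $b$ and the token levels. These are at most $K=(Wc+f)^2+f$ numbers. Hence we can choose
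$$L\in\{L_0^{9^k}:0\le k\le K\}$$
so that none of them lies in $(L,L^9]$.

Let $X'$ be the set of elements of $X$ with level at least $b-L$. Call the tokens in $X'$ *active*. The other tokens have levels below $b-L^9$.

The relation $d(x,y)\le L$ is transitive on $X'$, because $2L\le L^9$. Move each active token, in at most $L$ single steps, to a state $x$ in a terminal class of this preorder. Then
$$y\in X'\text{ and }d(x,y)\le L^9\quad\Longrightarrow\quad d(y,x)\le L.\tag{2.4}$$

The *slab* is the set of states with levels in $(b-L^8,b]$. It has at most $WL^8\le L^9$ elements. For an active token at $x$, let $U_x$ be the set of states reachable from $x$ within the slab.

If the sets of two active tokens intersect, move both tokens to a common state by single steps, merge them, and end the phase. This happens fewer than $f$ times in all.

Otherwise the sets $U_x$ are disjoint, and each active token crosses the slab as described next. All remaining tokens then have levels at most $b-L^8$. Consequently, **all the sets $U_x$ used in crossings, over all phases, are pairwise disjoint.**

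**Crossing a slab.** Make $U_x$ into a maze $M_x$ with start state $x$. Redirect each transition to a level above $b$ so that it leads to $x$, and call it a *restart*. All other transitions leaving $U_x$ lead to the exit. Redirection lowers the value of $H$ at the target, so (2.3) still holds between states of $M_x$. Thus $M_x$ is $v$-safe.

Apply feasibility with $s=|U_x|+L$, and let $p$ be an outcome of the random plan. We specify the outcome below. Its duration is $O(L^{10})$. Here and in the other bounds involving $L$, the implied constants do not depend on $L_0$.

Restarts divide the play of $p$ in $M_x$ into excursions from $x$. All but the last end with a restart. Call such an excursion *shallow* if all its states have levels above $b-L^5$, and *deep* otherwise. A restart is taken from a state $y$ of level above $b-c$. A deep excursion therefore has at least $(L^5-c)/c$ steps, so there are $O(L^5)$ deep excursions. Moreover, $y\in X'\cap U_x$, so $d(y,x)\le L$ by (2.4).

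In the actual network the token does the following.

- It omits the shallow excursions.
- It plays each deep excursion, but replaces the restart by a walk of at most $L$ steps from $y$ to $x$.
- It plays the last excursion in full.

This is the play of a single plan $p'$, which we describe by giving $L$, the duration of $p'$, and three further items.

- The plan $p$.
- The outputs and transitions of $M_x$ on its at most $WL^5$ states of level above $b-L^5$. We mark $x$, the restarts, and the transitions that leave this set. This costs $O(L^5\ln L)$.
- For each deep excursion, its duration, its last output, and the actions of its return walk. This costs $O(L^6)$ in all.

The plan $p'$ maintains a simulated history for $p$. At the start of each excursion, it uses the second item to compute whether the excursion will be shallow. If so, it appends that excursion to the simulated history without playing it. If not, it plays according to $p$, using the third item to finish a deep excursion. On histories inconsistent with the description it plays a fixed action.

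Thus $p'$ costs at most $\ell(p)+O(L^6)$, where $\ell$ is the code given by feasibility. If $u\ge v$, the omitted excursions have nonpositive $u$-weight, since they are closed walks of $M_x$. In that case the $u$-weight of $p'$ is at least that of $p$ minus $O(L^6)$.

**Choosing the outcomes.** Associate with $p$ the vector
$$\xi=(\ell(p)-\theta s,\ -w_u(p)),$$
where the weight is computed in $M_x$. Both coordinates have nonpositive expectation. Each token keeps the sum $S$ of its vectors, starting afresh after a merge. Following Blackwell, choose an outcome with $\langle S^+,\xi\rangle\le0$, where $S^+$ is the coordinatewise positive part. Then
$$\|(S+\xi)^+\|^2\le\|S^++\xi\|^2\le\|S^+\|^2+\|\xi\|^2.$$
The possible vectors $\xi$ lie in a finite set independent of $m$, and there are $O(m)$ phases. Both coordinates of each of the fewer than $2f$ sums are therefore at most $O(\sqrt m)$.

**Totals.** Each phase uses boundedly many plans of bounded duration, which gives assertion 1.

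Greedy steps at levels that are not thin have nonnegative $u$-weight and cost at most $\beta fm/W$ in all. Choose $W$ to make this at most $\varepsilon m/3$. Merging phases contribute $O(1)$ to costs and weights.

Each crossing has an overhead of $O(L^6)$ in cost and weight, including the initial move to $x$ and the term $\theta L$ in $\theta s$. The sum of $L^8$ over the crossing phases is at most $cm+O(1)$. We can thus choose $L_0$ so that these overheads total at most $\varepsilon m/3$ for large $m$.

Since $\sum|U_x|\le m$, the bounds on the sums $S$ give assertion 3, and also assertion 2 when $u\ge v$. Assertion 2 is trivial when $u=0$. ∎

**Lemma 2.5.** *If $v<u$ and $R(u)>0$, then $R(v)<R(u)$.*

*Proof.* Let $\rho=R(u)$, and let $s$ be large. We combine three blind strategies.

First, apply Lemma 2.4 to the feasible triple $(v,0,\rho/5)$, with $f=1$ and $\varepsilon=\rho/5$. By (2.2) there is a set of at most $e^{\rho s/2}$ strategies such that every $M\in\mathcal M_s(v)$ is exited by one of them within $C^2s$ steps. Let $\sigma^0$ be uniform on this set. Each $M$ then has a point mass $P_0$ with
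$$D(P_0\|\sigma^0_M)\le\rho s/2,\qquad E_{P_0}w_v\ge-C^2s.$$

Second, the definition of $R(u)$ gives $\sigma^1$ such that each $M\in\mathcal M_s(v)$ has a finitely supported $P_1$ with
$$D(P_1\|\sigma^1_M)\le\rho s+o(s),\qquad E_{P_1}w_v\ge(u-v)E_{P_1}|\pi|.$$

Third, let $\sigma^2$ be a uniform strategy whose horizon covers the supports of all these measures $P_1$.

Put $\sigma=(\sigma^0+\sigma^1+\sigma^2)/3$ and $\gamma=\rho/(2\ln|I|)$. Define $\alpha\in(0,1)$ by $(1-\alpha)(u-v)\gamma=\alpha C^2$.

If $E_{P_1}|\pi|\le\gamma s$, comparison with $\sigma^2$ gives $D(P_1\|\sigma_M)\le\rho s/2+\ln3$. Otherwise $P=(1-\alpha)P_1+\alpha P_0$ satisfies $E_Pw_v\ge0$, and convexity gives
$$D(P\|\sigma_M)\le(1-\alpha/2)\rho s+o(s).$$
In both cases $D_v(\sigma,M)\le(1-\alpha/2)\rho s+o(s)$, uniformly in $M$. Hence $R(v)\le(1-\alpha/2)\rho$. ∎

## 3 Dichotomy

We can now show that $R(u)$ is the critical memory exponent for the payoff $u$.

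**Theorem 3.1 (dichotomy theorem).** *Let $0\le u<v^*$ and $\theta>0$.*

1. *If $\theta<R(u)$, there is $\gamma>0$ such that, for all large $m$, player 2 has a random automaton with at most $m$ states with the following property. Against each automaton with at most $e^{\theta m}$ states, the payoff exceeds $u$ with probability at most $e^{-\gamma m}$.*
2. *If $\theta>R(u)$ and $t<u$, then, for all large $m$, player 1 has an automaton with at most $e^{\theta m}$ states whose payoff is at least $t$ against every automaton with at most $m$ states.*

*Proof.* For the first part, choose $\theta<\theta'<\theta''<R(u)$. Fix a large $s$ such that every $\sigma$ has $D_u(\sigma,M)>\theta''s$ for some $M\in\mathcal M_s(u)$. Write $Z_\lambda$ for $Z_{u,\lambda}$. We claim that there is $\lambda\ge0$ such that
$$\min_{M\in\mathcal M_s(u)}Z_\lambda(\sigma,M)<e^{-\theta's}\quad\text{for every }\sigma.\tag{3.1}$$

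Suppose instead that each $\lambda$ has a strategy $\sigma^\lambda$ violating (3.1). Put $\Lambda=(\ln|I|)/(v^*-u)$. Let $\sigma$ be the average of the uniform strategy of horizon $s$ and the strategies $\sigma^{k/s}$ for $0\le k\le\lceil\Lambda s\rceil$. This average has $N=O(s)$ terms.

If $\lambda\le\Lambda$, round $\lambda$ up to a multiple of $1/s$. Since $w_u\le s$, we obtain $Z_\lambda(\sigma,M)\ge e^{-\theta's-1}/N$. If $\lambda>\Lambda$, a greedy solution alone gives $Z_\lambda(\sigma,M)\ge1/N$. By Lemma 2.2, $D_u(\sigma,M)\le\theta's+1+\ln N$ for every $M$. For large $s$ this is a contradiction, which proves the claim.

Fix $\lambda$ as in (3.1). The vectors $(Z_\lambda(\sigma,M))_M$ form a convex set disjoint from the orthant in which all coordinates are at least $e^{-\theta's}$. A separating hyperplane yields a probability measure $\mu$ on $\mathcal M_s(u)$ with
$$E_{M\sim\mu}Z_\lambda(\tau,M)\le e^{-\theta's}\quad\text{for every strategy }\tau.\tag{3.2}$$

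Player 2 draws $k=\lfloor m/s\rfloor$ mazes $M_1,\dots,M_k$ independently from $\mu$ and joins them in a ring, identifying the exit of each with the start of the next. Play begins at the start of $M_1$. A *lap* is a passage through all $k$ mazes.

Fix an automaton of player 1 and a state in which it might begin a lap. Consider a gambler whose capital after $r$ mazes is
$$d_r=\exp\bigl(r\theta's+\lambda\cdot(\text{$u$-weight collected in }M_1,\dots,M_r)\bigr),$$
with $d_r=0$ if one of these mazes is never exited. The state in which player 1 enters $M_r$ is determined by $M_1,\dots,M_{r-1}$. By (3.2), $(d_r)$ is a supermartingale with $d_0=1$. A completed lap of nonnegative weight has $d_k\ge e^{k\theta's}$, so it has probability at most $e^{-k\theta's}$.

Now take a union bound over the states of player 1. Except with probability $e^{\theta m-k\theta's}$, every completed lap has negative $u$-weight. In that event the payoff is at most $u$, because the play either consists of such laps or stays forever in one $u$-safe maze. This proves part 1 with $\gamma=(\theta'-\theta)/2$.

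We turn to the second part, where we may assume $t>0$. Choose $v\in(t,u)$ and $\eta\in(0,1)$ with $\theta_1=\theta-4\eta>R(u)$. The triple $(v,u,\theta_1)$ is feasible by Lemma 2.3. Put
$$a=\frac\eta\beta,\qquad\gamma=\frac{(v-t)a}3,\qquad f=\lceil12/\gamma^2\rceil+1,\qquad\alpha=\frac\eta{f\beta}.$$
Choose $0<\varepsilon<\min\{\eta,(v^*-u)\alpha\}$, and take the code and the constant $C$ of Lemma 2.4. None of these choices depends on the opponent.

**Step 1: Making the opponent safe.** Let $A$ be an automaton of player 2 with at most $m$ states. Call a nonempty closed walk *easy* if it has at most $am$ steps and mean payoff at least $t$. Delete the set $Y$ of all states on easy walks.

We next delete a set $F$ of at most $12/\gamma^2$ states so that every remaining strongly connected component has diameter at most $\gamma m$. Suppose that a component has states $x,y$ with $d(x,y)>\gamma m$, distances being measured within it. Among its distance layers from $x$ with indices strictly between $\gamma m/3$ and $2\gamma m/3$, one has at most $4/\gamma$ states, provided that $m$ is large. Delete that layer. The earlier layers and the later layers each contain at least $\gamma m/3$ states, and no remaining component meets both.

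To count the deletions, maintain a partition of the remaining states in which each component lies inside one part, starting with a single part. At each deletion, split off the earlier layers as a new part. Both resulting parts have at least $\gamma m/3$ states. There are thus at most $3/\gamma$ deletions, as required.

Regard the elements of $F\cup Y$ as exits. We claim that the resulting network is $v$-safe. If not, it has a simple cycle of mean payoff above $v$. This cycle is not easy, so it has more than $am$ steps. By averaging, it contains $\lfloor am/2\rfloor$ consecutive steps of mean payoff above $v$. Close this path with at most $\gamma m$ further steps in its component. The resulting walk has at most $am$ steps and $t$-weight at least
$$(v-t)\lfloor am/2\rfloor-\gamma m>0.$$
It is an easy walk avoiding $Y$, a contradiction.

**Step 2: A small family of programs.** A *program* is a finite sequence of plans with a designated nonempty final segment, its *loop*, which is repeated forever. It *succeeds* from a state of $A$ if every pass through the loop has mean payoff at least $t$.

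Fix any state $q$ of $A$. From each state of $F\cup\{q\}$, take $\lceil\alpha m\rceil$ greedy steps in $A$, as one-step plans. Continue from the endpoints along the routes of Lemma 2.4, using an empty route for an endpoint in $F\cup Y$. Call each resulting walk a *leg*. Every leg ends in $F\cup Y$ and has $u$-weight at least $(v^*-u)\alpha m-\varepsilon m>0$.

Follow legs in succession, starting from $q$. If a leg ends in $Y$, repeat an easy walk from there forever. Otherwise continue with legs forever. In either case the long-run mean payoff is at least $t$.

Each occurrence of a plan in this construction, with shared occurrences identified, has a fixed starting state in $A$ and a unique successor. Listing the occurrences until the first repetition therefore gives a program. All passes through its loop produce the same play, so it succeeds from $q$. It has $O(m)$ plans of bounded duration, and its cost is at most
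$$(\theta_1+\varepsilon)m+f\lceil\alpha m\rceil\beta+am\beta\le(\theta-\eta)m+O(1).$$
By (2.2), all programs obeying these bounds form a family $\mathcal F$ of size at most $m^{O(1)}e^{(\theta-\eta)m}$. This family does not depend on $A$ or $q$.

**Step 3: Searching the family.** Draw a list of $m^2|\mathcal F|$ programs independently and uniformly from $\mathcal F$. Player 1 runs them in order, abandoning a program as soon as a pass through its loop has mean payoff below $t$. If the list runs out, player 1 plays arbitrarily.

Fix $A$. Its state at the start of a trial depends only on the earlier programs. By Step 2, each trial succeeds with conditional probability at least $1/|\mathcal F|$. The list thus runs out with probability at most $e^{-m^2}$. There are only $e^{O(m\ln m)}$ automata $A$, so some fixed list never runs out against any of them.

Wire this list into an automaton. A state records the index in the list, the position in the program, the history within the current plan, and the counts of action pairs in the current pass. This takes $m^{O(1)}|\mathcal F|\le e^{\theta m}$ states for large $m$. The payoff is at least $t$ against every $A$. ∎

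## 4 Value

The dichotomy theorem and the strict monotonicity of $R$ together settle Neyman's conjecture.

**Definition.** For $\theta>0$, let $h(\theta)=\sup\{u\in[0,v^*):R(u)<\theta\}$, where $\sup\emptyset=0$.

**Theorem 4.1.** *For every finite zero-sum game, $h$ is continuous and nondecreasing on $(0,\infty)$. If $m\to\infty$ and $(\ln n)/m\to\theta\in(0,\infty)$, then*
$$V(n,m)\to h(\theta).$$

*Proof.* If $u<h(\theta)$, then $R(u)<\theta$. Part 2 of Theorem 3.1, applied with an exponent between $R(u)$ and $\theta$, gives $\liminf V(n,m)\ge u$.

If $h(\theta)<u<v^*$, choose $v$ strictly between $h(\theta)$ and $u$. Then $R(v)\ge\theta$, so $R(u)>\theta$ by Lemma 2.5. Part 1 of Theorem 3.1, applied with an exponent between $\theta$ and $R(u)$, gives $\limsup V(n,m)\le u$.

We always have $0\le V(n,m)\le v^*$, since player 2 can play a constant action. Convergence follows.

The function $h$ is nondecreasing by definition. If it had a jump at $\theta$, we could choose $h(\theta-)<v<u<h(\theta+)$. This would give $\theta\le R(v)\le R(u)\le\theta$, contrary to Lemma 2.5. ∎

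Finally we compare $h$ with (1.1). In *matching pennies*, $I=J=\{0,1\}$ and the payoff is 1 for a match and 0 otherwise. For $1/2<u<1$, formula (1.1) takes the value $u$ at the exponent
$$d(u)=\ln2+u\ln u+(1-u)\ln(1-u).$$

**Theorem 4.2.** *In matching pennies, $h(d(u))<u$ for all $u<1$ sufficiently close to 1. Moreover, $h(\theta)=1$ if and only if $\theta\ge\ln2$.*

*Proof.* For $2/3<v<1$ put
$$\lambda=\ln\frac v{1-v},\qquad a=e^{\lambda(1-v)},\qquad b=e^{-\lambda v},\qquad z=\frac{a+b}2=e^{-d(v)}.$$
A match multiplies $e^{\lambda w_v}$ by $a$, and a mismatch multiplies it by $b$. As $v\to1$ we have $a\to1$ and $z\to1/2$. Take $v$ close enough to 1 that $za^2<1$.

Consider a random maze with states $1,2,3$, start state 1, and independent uniform outputs. Every action leads from 1 to 2 and from 2 to 3. State 3 leads to the exit, with one exception: if $o(1)\ne o(2)$, a mismatch at 3 leads to a state $X$, drawn once, independently and uniformly, from $\{1,2\}$. Every cycle has mean payoff at most $2/3$, so the maze is $v$-safe.

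Fix a strategy $\tau$. Each of the first three steps contributes a factor with conditional mean $z$. If the exceptional transition is taken, then $o(X)$ is uniform given the history, so the fourth factor also has mean $z$. After cycles are erased, at most two further steps remain, and they contribute at most $a^2$. The exceptional transition thus multiplies the expectation by at most $za^2$.

The event $o(1)\ne o(2)$ accounts for at least $b/2$ of the mean of the second factor. A mismatch at 3 accounts for $b/2$ of the mean of the third. Hence
$$E\,Z_{v,\lambda}(\tau,M)\le\zeta(v):=z^3-\frac{zb^2}4(1-za^2)<z^3.$$

Join $k$ independent copies in series. This gives a random $v$-safe maze with $3k$ states for which $E\,Z_{v,\lambda}(\sigma,M)\le\zeta(v)^k$ for every $\sigma$. By Lemma 2.2,
$$R(v)\ge-\tfrac13\ln\zeta(v)>d(v).$$
Since $\zeta$ is continuous, for $u$ close to 1 there is $v<u$ with $R(v)>d(u)$. Thus $h(d(u))\le v<u$.

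As $d(u)\to\ln2$ when $u\to1$, monotonicity gives $h(\theta)<1$ for $\theta<\ln2$. The bound $R\le\ln2$ and the continuity of $h$ give $h(\theta)=1$ for $\theta\ge\ln2$. ∎
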